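# The center and Hochschild cohomology of noncommutative Hamiltonian reductions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crawley-Boevey, Etingof and Ginzburg computed the Hochschild cohomology of the preprojective algebra of a wild quiver in characteristic zero. We extend their theorem to all indecomposable, finitely generated 2-Calabi–Yau algebras that are not finite over their center, over an algebraically closed field of any characteristic. The main step is a dichotomy: the center of an indecomposable, finitely generated 2-Calabi–Yau algebra is either the ground field, or the coordinate ring of a normal surface over which the algebra is finite. This applies to every indecomposable, infinite dimensional Hamiltonian reduction of a smooth bi-symplectic algebra. In characteristic zero we obtain an explicit answer for the reductions $\Pi^\lambda(B)$ of the cotangent bundle of a smooth algebra $B$, for all $\lambda$, and we list the exceptional $B$.

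**Table of Contents**

1. Introduction
2. Self-dual presentations
3. Main results
4. Finite dimensional ideals
5. The center
6. Hochschild cohomology
7. Noncommutative cotangent bundles

## 1. Introduction

**1.1.** Let $Q$ be a connected quiver that is neither Dynkin nor extended Dynkin. Let $\Pi$ be its preprojective algebra over a field $k$ of characteristic zero, $R$ the span of the vertices, and $L=\Pi/[\Pi,\Pi]$ the necklace Lie algebra. Crawley-Boevey, Etingof and Ginzburg [CEG, Theorem 8.4.1] proved that

$$HH^0(\Pi)=k,\qquad HH^1(\Pi)=k\cdot\mathsf{eu}\ltimes (L/R),\qquad HH^2(\Pi)=L,\qquad HH^{>2}(\Pi)=0. \tag{1.1.1}$$

In their formalism, $\Pi$ is one example of a Hamiltonian reduction. Every smooth algebra $B$ provides further examples $\Pi^\lambda(B)$, for which they obtain only an injectivity statement at $\lambda=0$ [CEG, Proposition 5.1.5]. Their proof of (1.1.1) uses quiver varieties to find the center and Hilbert series to find $HH^1$. A general reduction may have no grading with finite dimensional pieces, and no finite dimensional representations at all.

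**1.2.** We show that neither the quiver nor the grading is needed. Let $A$ be a finitely generated indecomposable algebra over an algebraically closed field. Assume that $A$ is either 2-Calabi–Yau or a Hamiltonian reduction of a smooth bi-symplectic algebra.

Our first result, Theorem 3.1.1, says that $A$ is finite dimensional, or is finite over a normal two-dimensional center, or has center $k$. Thus the division of quivers into Dynkin, extended Dynkin and wild ones persists for all these algebras, in every characteristic.

Theorem 3.2.1 extends (1.1.1) to all algebras of the third kind. Periodic cyclic homology takes over the role of $R$, and it also decides whether an analogue of $\mathsf{eu}$ exists. Among the 2-Calabi–Yau algebras under consideration this range is optimal, since the remaining ones have infinite dimensional $HH^0$.

Theorem 3.3.1 makes the answer explicit for $\Pi^\lambda(B)$ in characteristic zero. The only algebras $B$ that must be excluded are hereditary orders on curves and, up to Morita equivalence, path algebras of Dynkin and extended Dynkin quivers. We do not evaluate periodic cyclic homology in positive characteristic.

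**1.3.** Several particular families have been treated since [CEG]. Etingof and Ginzburg [EG] found the Hilbert series of $L$. Schedler [Sc] determined $L$ over $\mathbb Z$; an earlier arXiv version of that paper also treats the Batalin–Vilkovisky structure and cyclic homology. Vaintrob [Va] obtained the analogue of (1.1.1) for surface groups. Kaplan and Schedler [KS] proved that multiplicative preprojective algebras of quivers properly containing a cycle are 2-Calabi–Yau with center $k$. Crawley-Boevey and Kimura [CK] proved the PBW and Calabi–Yau properties for deformed preprojective algebras of non-Dynkin quivers.

The general structure theorems known to us assume either a locally finite grading [RR], or that the algebra is already noetherian and satisfies a polynomial identity [SZ]. Here the last two properties have to be deduced from the existence of one nonscalar central element. This is done in Section 5, the core of the paper. Once the center is known, the passage to cohomology uses established tools: Van den Bergh duality [VB], Connes' exact sequence, and the calculus behind the Batalin–Vilkovisky structure of [Gi].

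## 2. Self-dual presentations

**2.1. Notation.** The field $k$ is algebraically closed, except in Sects. 2 and 5.1–5.3, where it is arbitrary. We write $\otimes=\otimes_k$ and $(-)^*=\operatorname{Hom}_k(-,k)$. A nonzero algebra is *indecomposable* if its only central idempotents are $0$ and $1$. It is *PI* if it satisfies a polynomial identity.

For an $A$-bimodule $M$, put $M^A=\{m\mid am=ma\ \forall a\in A\}$ and $M_\natural=M/[A,M]$. For a left or right module $N$, let $\tau N$ be the sum of its finite dimensional submodules.

Let $N,N'$ be left modules and $X$ a right module. Recall that

$$H_i(A,N\otimes X)=\operatorname{Tor}^A_i(X,N),\qquad H^i(A,\operatorname{Hom}_k(N,N'))=\operatorname{Ext}_A^i(N,N').$$

The *left* and *right supports* of $t\in N\otimes X$ are the smallest subspaces $N_t$ and $X_t$ with $t\in N_t\otimes X_t$. They are finite dimensional. If $t\in(N\otimes X)^A$, they are submodules.

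**2.2. Duality.** Put $M^\vee=\operatorname{Hom}_{A^e}(M,A\otimes A)$. An algebra $A$ is *2-Calabi–Yau* if it has a finite resolution by finitely generated projective bimodules, and the bimodule $\operatorname{Ext}^i_{A^e}(A,A\otimes A)$ is isomorphic to $A$ for $i=2$ and vanishes otherwise.

**Definition 2.2.1.** A *self-dual presentation* of $A$ is a complex $P=(P_2\to P_1\to P_0)$ of finitely generated projective bimodules such that $H_0(P)\cong A$, $H_1(P)=0$, and $P$ is homotopy equivalent to $(P_0^\vee\to P_1^\vee\to P_2^\vee)$.

If $H_2(P)=0$, then $A$ is 2-Calabi–Yau. Conversely, a 2-Calabi–Yau algebra has a finitely generated projective resolution of length two. Its dual also resolves $A$, so it is a self-dual presentation.

Given $P$, put
$$h_i(M)=H_i(M\otimes_{A^e}P)\cong H^{2-i}(\operatorname{Hom}_{A^e}(P,M)).$$
These functors have long exact sequences, and there are natural isomorphisms

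$$h_2(M)\cong M^A,\qquad h_1(M)\cong H_1(A,M)\cong H^1(A,M),\qquad h_0(M)\cong M_\natural. \tag{2.2.2}$$

**2.3. Hamiltonian reductions.** Let $R=\bigoplus_{i\in I}ke_i$ be a finite product of copies of $k$. For an element $m$ of an $R$-bimodule, put $m^\circ=\sum e_ime_i$.

Let $T$ be a *smooth* $R$-algebra, that is, $T$ is finitely generated and $\Omega=\Omega^1_RT$ is a projective bimodule. Let $\omega=\sum x\,dy\,dz$ be a *bi-symplectic* form [CEG, §4.2]. Thus $\omega$ is closed, and the map

$$\operatorname{Der}_R(T,T\otimes T)\to\Omega,\qquad \Theta\mapsto \imath_\Theta\omega=\sum\big(\Theta''(y)\,dz\,x\,\Theta'(y)-\Theta''(z)\,x\,dy\,\Theta'(z)\big)$$

is bijective. Let $\Delta(a)=\sum(ae_i\otimes e_i-e_i\otimes e_ia)$. A *moment map* is an element $w\in T^R$ such that

$$dw=\imath_\Delta\omega=\sum\big([dz\cdot x,\,y]-[x\,dy,\,z]\big)^\circ. \tag{2.3.1}$$

The corresponding *Hamiltonian reduction* is $\Pi=T/TwT$. It does not depend on the sign convention for $w$.

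**Proposition 2.3.2.** *The following complex is a self-dual presentation of $\Pi$:*
$$\Pi\otimes_R\Pi\xrightarrow{\ 1\otimes1\mapsto dw\ }\Pi\otimes_T\Omega\otimes_T\Pi\xrightarrow{\ da\mapsto a\otimes1-1\otimes a\ }\Pi\otimes_R\Pi .$$

For quivers, see [CEG, §9] and [CK].

*Proof.* Put $J=TwT$. The conormal sequence
$$J/J^2\to\Pi\otimes_T\Omega\otimes_T\Pi\to\Pi\otimes_R\Pi\to\Pi\to0$$
is exact [CQ]. This gives $H_0(P)=\Pi$ and $H_1(P)=0$.

For a $T$-bimodule $M$, define
$$\varphi:\operatorname{Der}_R(T,M)\to M\otimes_{T^e}\Omega,\qquad \varphi(\theta)=\sum\big(x\theta(y)\otimes dz-\theta(z)x\otimes dy\big).$$
For $M=T\otimes T$ this is $\Theta\mapsto\imath_\Theta\omega$. As $\Omega$ is finitely generated projective, $\varphi$ is bijective for every $M$.

For a $\Pi$-bimodule $M$, the complexes $\operatorname{Hom}_{\Pi^e}(P,M)$ and $M\otimes_{\Pi^e}P$ are
$$M^R\xrightarrow{\ \operatorname{ad}\ }\operatorname{Der}_R(T,M)\xrightarrow{\ \theta\mapsto\theta(w)\ }M^R,\qquad M^R\xrightarrow{\ m\mapsto m\otimes dw\ }M\otimes_{T^e}\Omega\xrightarrow{\ \partial\ }M^R,$$
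where $(\operatorname{ad}m)(a)=am-ma$ and $\partial(m\otimes da)=[m,a]^\circ$. Using $amb\otimes\alpha=m\otimes b\alpha a$ and (2.3.1), we find
$$\varphi(\operatorname{ad}m)=m\otimes dw,\qquad \partial\varphi(\theta)=\sum\big([x\theta(y),z]-[\theta(z)x,y]\big)^\circ=-\theta(w).$$
Hence $(\mathrm{Id},\varphi,-\mathrm{Id})$ is an isomorphism of complexes, natural in $M$. Now take $M=\Pi\otimes\Pi$. $\square$

## 3. Main results

**3.1. The trichotomy.** The following theorem is proved in Sects. 4 and 5.

**Theorem 3.1.1.** *Let $A$ be a finitely generated indecomposable algebra with a self-dual presentation, and let $Z$ be its center. Exactly one of the following holds.*

(a) *$A$ is finite dimensional.*

(b) *$A$ is 2-Calabi–Yau, prime, and a finite $Z$-module, and $Z$ is a finitely generated normal domain of dimension two.*

(c) *$A$ is 2-Calabi–Yau and $Z=k$.*

*In particular, (c) holds if and only if $A$ is not a finite module over its center.*

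**3.2. The Gerstenhaber algebra.** Assume that (c) holds, and put $L=A_\natural$. Then $HH_2(A)\cong Z=k$. Choose a generator $\varpi$, and let $[\varpi]$ be its image in the periodic cyclic homology group $HP_0(A)=HC_2(A)$.

Van den Bergh duality [VB], [La] says that contraction gives isomorphisms
$$HH^i(A)\to HH_{2-i}(A),\qquad u\mapsto i_u\varpi.$$
We use this to identify $HH^2(A)$ with $L$.

Write $d:HH_n\to HH_{n+1}$ for the Connes differential. For $p\in L$ and $\theta\in HH^1(A)$, define $\theta_p\in HH^1(A)$ and $\operatorname{div}\theta\in k$ by
$$i_{\theta_p}\varpi=dp,\qquad d\,i_\theta\varpi=(\operatorname{div}\theta)\,\varpi.$$
Put $\operatorname{Sp}(A)=\ker(\operatorname{div})$ and $\{p,q\}=\theta_p(q)$.

**Theorem 3.2.1.** *Let $A$ be as in Theorem 3.1.1, and not finite over its center.*

(i) *We have $HH^0(A)=k$, $HH^2(A)\cong L$, and $HH^i(A)=0$ for $i>2$.*

(ii) *The bracket $\{-,-\}$ makes $L$ a Lie algebra. There is an exact sequence of Lie algebras, with abelian end terms,*
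$$0\to HP_0(A)/k[\varpi]\to L\xrightarrow{\ p\mapsto\theta_p\ }\operatorname{Sp}(A)\to HP_1(A)\to0.$$
*If $[\varpi]\ne0$, then $HH^1(A)=\operatorname{Sp}(A)$. If $[\varpi]=0$, then $HH^1(A)=k\cdot\mathsf E\ltimes\operatorname{Sp}(A)$ for a class $\mathsf E$ with $\operatorname{div}\mathsf E=1$.*

(iii) *For $\theta,\xi\in HH^1(A)$, $p\in L$ and $u\in HH^2(A)=L$, we have*
$$\theta\cup\theta_p=\theta(p),\qquad[\theta,u]=\theta(u)-(\operatorname{div}\theta)u,$$
$$[\theta,\xi]=\theta_{\theta\cup\xi}+(\operatorname{div}\xi)\theta-(\operatorname{div}\theta)\xi.$$

(iv) *If $A$ is a Hamiltonian reduction, one can normalize $\varpi$ so that $\theta_p$ and $\{-,-\}$ are the Hamiltonian derivations and the bracket of [CEG, Proposition 4.4.3].*

**3.3. Cotangent bundles.** In this subsection $\operatorname{char}k=0$. Let $B$ be an indecomposable smooth $R$-algebra. The tensor algebra
$$T^*B=T_B\operatorname{Der}_R(B,B\otimes B)$$
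is smooth and bi-symplectic. Up to sign, the degree one element $\Delta$ is a moment map [CEG, Theorem 5.1.1]. For $\lambda\in R$, put
$$\Pi^\lambda=\Pi^\lambda(B)=T^*B/(\Delta-\lambda),\qquad L^\lambda=\Pi^\lambda_\natural .$$
These algebras were introduced in [CB]. Each $\Pi^\lambda$ is filtered, and $\Pi^0$ is graded, with Euler derivation $\mathsf E$.

Let $H^0(B)$ and $H^1(B)$ be the kernel and cokernel of $d:B_\natural\to HH_1(B)$. Let $\bar\lambda\in H^0(B)$ be the class of $\lambda$. We call $B$ *exceptional* in either of the following cases:

- $B$ is Morita equivalent to the path algebra of a Dynkin or extended Dynkin quiver;
- $B$ is a hereditary order over a smooth affine curve.

**Theorem 3.3.1.** (i) *The algebra $\Pi^0(B)$ is finite over its center if and only if $B$ is exceptional.*

*Assume from now on that $B$ is not exceptional, and let $\lambda\in R$.*

(ii) *The algebra $\Pi^\lambda$ is 2-Calabi–Yau with center $k$, so Theorem 3.2.1 applies. We have $\operatorname{gr}L^\lambda\cong L^0/k\bar\lambda$, and there is an exact sequence*
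$$0\to H^0(B)/k\bar\lambda\to L^\lambda\to\operatorname{Sp}(\Pi^\lambda)\to H^1(B)\to0.$$

(iii) *If $\bar\lambda\neq0$, then $HH^1(\Pi^\lambda)=\operatorname{Sp}(\Pi^\lambda)$. If $\bar\lambda=0$, then $\Pi^\lambda\cong\Pi^0$. Moreover, $\operatorname{div}\mathsf E=1$ and*
$$HH^1(\Pi^0)=k\cdot\mathsf E\ltimes\operatorname{Sp}(\Pi^0),$$
*where $\operatorname{Sp}(\Pi^0)\cong HH_1(B)\oplus L^0_{>0}$ as a vector space.*

(iv) *For $\alpha\in HH_1(B)$, define $\theta_\alpha$ by $i_{\theta_\alpha}\varpi=\alpha$. The classes $\theta_\alpha$ and $\theta_p$ span $\operatorname{Sp}(\Pi^\lambda)$. We have $\theta_\alpha\cup\theta_\beta=0$ and, for $\lambda=0$, also $\mathsf E\cup\theta_\alpha=0$.*

Together with Theorem 3.2.1(iii), this determines all cup products and brackets.

**Example 3.3.2.** Let $B=kQ$, with $Q$ as in Sect. 1.1. Then $H^0(B)=R$ and $H^1(B)=0$. For $\lambda=0$ we recover (1.1.1), since $\mathsf{eu}-2\mathsf E$ is Hamiltonian. For $\lambda\ne0$ we find that every derivation of the deformed preprojective algebra is Hamiltonian up to an inner one:
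$$HH^1(\Pi^\lambda(Q))\cong L^\lambda/(R/k\lambda).$$

For the group algebra of a free group of rank $n\geq2$, we have $H^0(B)=k$ and $H^1(B)=k^n$. The theorem also applies to the Leavitt algebra
$$B=k\langle x_1,x_2,y_1,y_2\rangle/(y_ix_j-\delta_{ij},\ x_1y_1+x_2y_2-1),$$
for which $\Pi^\lambda(B)$ has no nonzero finite dimensional modules. $\lozenge$

## 4. Finite dimensional ideals

**4.1.** Let $A$ have a self-dual presentation $P$. For finite dimensional left modules $M,N$, let $\chi(M,N)$ be the Euler characteristic of $\operatorname{Hom}_{A^e}(P,N\otimes M^*)$. It is additive on short exact sequences in each variable. As in the quiver case [CK], (2.2.2) gives $\operatorname{Ext}^1_A(M,N)\cong\operatorname{Ext}^1_A(N,M)^*$ and

$$\chi(M,N)=\dim\operatorname{Hom}_A(M,N)-\dim\operatorname{Ext}^1_A(M,N)+\dim\operatorname{Hom}_A(N,M). \tag{4.1.1}$$

Call a set $\Sigma$ of isomorphism classes of finite dimensional simple modules *closed* if $\operatorname{Ext}^1_A(S,S')=0$ for all $S\in\Sigma$ and all finite dimensional simple $S'\notin\Sigma$. This vanishing then holds in both directions. Hence an indecomposable finite dimensional module with one composition factor in $\Sigma$ has all its composition factors in $\Sigma$.

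**Lemma 4.1.2.** (i) *The dual of a finite dimensional projective module is projective. Consequently, such a module is injective.*

(ii) *The composition factors of a finite dimensional projective module form a closed set.*

(iii) *The injective hull $E(S)$ of a finite dimensional simple left ideal $S\subset A$ is finite dimensional and projective.*

*Proof.* (i) Let $X$ be a finite dimensional projective right module. For every $N$,
$$\operatorname{Ext}^1_A(X^*,N)=H^1(A,N\otimes X)\cong\operatorname{Tor}_1^A(X,N)=0.$$
The same argument works for left modules, and the dual of a projective module is injective.

(ii) Let $E$ be the module, and suppose $S'$ is not a composition factor of $E$. By (4.1.1) and additivity,
$$0=\chi(E,S')=-\sum\nolimits_S[E:S]\dim\operatorname{Ext}^1_A(S,S').$$

(iii) The inclusion of $S$ is an element $t\in(A\otimes S^*)^A$ with right support $S^*$. Choose a surjection of right modules $\pi:A\to S^*$. Since
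$$h_1(A\otimes\ker\pi)=\operatorname{Tor}_1^A(\ker\pi,A)=0,$$
the element $t$ lifts to $(A\otimes A)^A$. The right support of a lift is a finite dimensional right ideal that maps onto $S^*$.

Let $X$ be a right ideal of least dimension with $\pi(X)=S^*$. Choose a homomorphism $f:A\to X$ with $\pi f=\pi$. Then $\pi(f(X))=S^*$, so $f(X)=X$ by minimality. Thus $f|_X$ is bijective and $X$ is a direct summand of $A$. Now $S$ embeds in $X^*$, which is injective, and is projective by (i). So $E(S)$ is a direct summand of $X^*$. $\square$

**4.2.** We can now separate case (a) from the others.

**Proposition 4.2.1.** *If $A$ is indecomposable and infinite dimensional, then it has no nonzero finite dimensional left ideal. In particular, $H_2(P)=0$ and $A$ is 2-Calabi–Yau.*

*Proof.* Suppose $S\subset A$ is a finite dimensional simple left ideal. Let $\Sigma$ be the set of composition factors of $E(S)$. It is finite and closed.

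For finite dimensional $M$ we have $\operatorname{Ext}^1_A(M,A)\cong\operatorname{Tor}_1^A(M^*,A)=0$. Therefore the inclusion of a finite dimensional semisimple left ideal extends to its injective hull, which is finite dimensional by Lemma 4.1.2(iii). The extension is an embedding, and it splits.

In particular, if $(S')^{\oplus n}\subset A$ with $S'\in\Sigma$, then $E(S')^{\oplus n}$ is cyclic. It is then a quotient of $A/\operatorname{ann}E(S')$, which forces $n\leq\dim E(S')$. So the sum of all simple left ideals belonging to $\Sigma$ is finite dimensional. Its injective hull is a direct summand $Ae\subset A$, for a nonzero idempotent $e$.

All composition factors of $Ae$ lie in $\Sigma$, whereas $A(1-e)$ has no simple submodule in $\Sigma$. Hence
$$eA(1-e)=\operatorname{Hom}_A(Ae,A(1-e))=0.$$
Thus $eA=eAe$ is finite dimensional, and $(eA)^*$ is a projective left module killed by $1-e$. Its composition factors form a closed set $\Sigma'$.

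Every simple quotient $S'$ of $Ae$ lies in $\Sigma'$, because $\operatorname{Hom}_A(S',(eA)^*)=(eS')^*\neq0$. So all composition factors of $Ae$ lie in $\Sigma'$, and $(1-e)Ae=0$. It follows that $e$ is central. Hence $e=1$ and $A$ is finite dimensional, a contradiction.

Finally, $H_2(P)=h_2(A\otimes A)\cong(A\otimes A)^A$, and the left support of an element of this space is a finite dimensional left ideal. $\square$

## 5. The center

Throughout this section $A$ is a 2-Calabi–Yau algebra generated by a finite dimensional subspace $V$. These hypotheses are left-right symmetric and survive extension of the ground field.

**5.1. Bounded supports.** The algebra $A$ has global dimension at most two, and (2.2.2) gives natural isomorphisms

$$\operatorname{Tor}^A_2(X,N)\cong(\tau N\otimes X)^A,\qquad \operatorname{Tor}^A_2(S^*,N)\cong\operatorname{Hom}_A(S,N)\quad(\dim S<\infty). \tag{5.1.1}$$

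Therefore

$$\tau N=0\iff N\text{ has flat dimension at most }1. \tag{5.1.2}$$

In particular, $\tau A=0$ on both sides.

**Lemma 5.1.3.** *Let $N$ be a left module, and let $(X_j)$ be a family of right modules with $\tau X_j=0$. Then the map*
$$\operatorname{Tor}^A_1\Big(\prod\nolimits_j X_j,\,N\Big)\to\prod\nolimits_j\operatorname{Tor}^A_1(X_j,N)$$
*is injective. In particular, $A^\Lambda$ is flat for every set $\Lambda$.*

*Proof.* We identify $\operatorname{Tor}^A_1(X,N)$ with $H^1(A,N\otimes X)$. Let $\delta:A\to N\otimes\prod X_j$ be a derivation whose components are inner, say $\delta_j=\operatorname{ad}t_j$ with $t_j\in N\otimes X_j$. It suffices to find one finite dimensional subspace $U\subset N$ containing the left supports of all the $t_j$. Indeed, the family $t=(t_j)$ then belongs to $U\otimes\prod X_j$, and $\delta=\operatorname{ad}t$.

Choose a finite dimensional $F\subset N$ with $\delta(V)\subset F\otimes\prod X_j$. Thus

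$$vt_j-t_jv\in F\otimes X_j\qquad\text{for all }v\in V\text{ and all }j. \tag{5.1.4}$$

Call a finite dimensional subspace $W\subset N$ *admissible* if $VW\subset W+F$. (These are the controlled invariant subspaces of linear control theory.) A sum of two admissible subspaces is admissible. Choose an admissible $U$ with $\dim(U\cap F)$ maximal.

Fix $j$. By (5.1.4), the left support of $t_j$ is admissible. Let $W$ be its sum with $U$. Maximality gives $W\cap F=U\cap F$, so $W\cap(U+F)=U$.

Let $q:N\to N/(U+F)$ be the projection. The kernel of $q|_W$ is $U$, and $VU\subset U+F$. Hence each $v\in V$ induces an operator $\bar v$ on $q(W)$, by $\bar v\,q(n)=q(vn)$ for $n\in W$. By (5.1.4), the element $\bar t=(q\otimes1)t_j$ satisfies
$$(\bar v\otimes1)\,\bar t=\bar t\,v\qquad(v\in V).$$
So the right support of $\bar t$ is stable under $V$, and is a finite dimensional submodule of $X_j$. Hence $\bar t=0$, that is, $t_j\in U\otimes X_j$. $\square$

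We will use this lemma through Chase's device [Ch] for detecting finite generation by means of direct products.

**5.2. Central zero divisors.**

**Proposition 5.2.1.** *If $A$ is indecomposable, then every nonzero central element $z$ is a non-zero-divisor in $A$.*

*Proof.* Put $J=\operatorname{ann}(z)$ and $M=A/zA$. There is an exact sequence of bimodules

$$0\to J\to A\xrightarrow{\ z\ }A\to M\to0. \tag{5.2.2}$$

Since the global dimension is at most two, $J$ is projective on both sides. Every homomorphism $J\to A$ has image killed by $z$, hence contained in $J$. The dual basis lemma therefore gives $J=J^2$.

Tensor (5.2.2) with the flat right module $X=A^J$. The element $(a)_{a\in J}\in X$ is killed by $z$, so it equals a finite sum $\sum x_ib_i$ with $x_i\in X$ and $b_i\in J$. Thus $J=\sum Ab_i$ is finitely generated as a left ideal.

For every right module $X$, (5.2.2) gives
$$\operatorname{Tor}^A_2(X,M)=\ker(X\otimes_AJ\to X),$$
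compatibly with the right action of $A$ on $M$ and $J$. In particular, for a finite dimensional left module $S$,

$$\operatorname{Hom}_A(S,M)\hookrightarrow S^*\otimes_AJ, \tag{5.2.3}$$

and the right side is finite dimensional. If $S\subset M$, right multiplications are elements of $\operatorname{Hom}_A(S,M)$, so $SA$ is finite dimensional. Thus $\tau({}_AM)$ is a union of finite dimensional sub-bimodules.

By (5.1.1), every element of $\operatorname{Tor}^A_2(X,M)$ now generates a finite dimensional right module. For $X=M$, this Tor group is $\ker(J\to A/zA)=J\cap zA$. Since $\tau(A_A)=0$, we obtain $J\cap zA=0$.

Consequently $JM\cong J$ has no nonzero finite dimensional submodule. If $S\subset M$ is a finite dimensional left submodule, then $JS\subset S\cap JM=0$. Since $J=J^2$, this implies $S^*\otimes_AJ=0$, so $S=0$ by (5.2.3).

By (5.1.2), the left module $zA\cong A/J$ is flat. It is finitely presented, hence projective, so $J=Ae$ for an idempotent $e$. Symmetrically, $J=e'A$ for an idempotent $e'$. Then $e=e'e=e'$, and $Ae=eA$ shows that $e$ is central. As $z\neq0$, we have $e\ne1$. Hence $J=0$. $\square$

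**5.3. Central quotients.** In this subsection $A$ need not be indecomposable.

**Proposition 5.3.1.** *Let $z\in A$ be a central non-zero-divisor, and put $C=A/zA$.*

(i) *The algebra $C$ is left and right noetherian, and $\tau C=0$ on both sides.*

(ii) *If $b\in C$ is a non-zero-divisor, then $\dim C/Cb<\infty$.*

(iii) *If $k$ is algebraically closed, then $C$ is PI.*

*Proof.* (i) We have $\tau C=0$ by (5.1.2). Let $N$ be a left $C$-module and $\Lambda$ a set. The flat resolution
$$0\to A^\Lambda\xrightarrow{z}A^\Lambda\to C^\Lambda\to0$$
gives $\operatorname{Tor}^A_1(C^\Lambda,N)=A^\Lambda\otimes_AN=C^\Lambda\otimes_CN$. So Lemma 5.1.3 says that $C^\Lambda\otimes_CN\to N^\Lambda$ is injective.

Given a left ideal $H\subset C$, take $N=C/H$ and $\Lambda=H$. The element $(h)_{h\in H}$ maps to zero in $N^\Lambda$, so it lies in $C^\Lambda\cdot H$. As in Sect. 5.2, it follows that $H$ is finitely generated. The argument for right ideals is symmetric.

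(ii) Put $N=C/Cb$ and $Y=N/\tau N$. By (i), $\tau N$ is finite dimensional, so $\tau Y=0$. Write $Y=A/H$. Then $zA\subset H$, and $H$ is flat by (5.1.2). Moreover,
$$Y\cong zA/zH\subset H/zH=C\otimes_AH.$$
Left multiplication by $b$ is injective on $C$, hence on $C\otimes_AH$, hence on $Y$. It kills the generator of $Y$, so $Y=0$.

(iii) Let $b\in C$, and let $t$ be an indeterminate. The element $b-t$ is a non-zero-divisor in $C\otimes k(t)$. Applying (ii) over $k(t)$, we get

$$\dim_{k(t)}\,C\otimes_{k[t]}k(t)<\infty, \tag{5.3.2}$$

where $t$ acts on $C$ by right multiplication by $b$.

A noetherian ring has finitely many minimal primes, and their intersection is nilpotent. So it suffices to show that each prime quotient $C'$ of $C$ is PI.

Suppose first that $C'$ is algebraic over $k$. Its non-zero-divisors are then invertible, so by Goldie's theorem it is a matrix algebra over a division algebra. That division algebra is algebraic over $k$, hence equals $k$.

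Otherwise, choose $b$ whose image in $C'$ is transcendental. By (5.3.2), the left action of $C'$ on $C'\otimes_{k[t]}k(t)$ is a homomorphism $C'\to\operatorname{Mat}_n(k(t))$. Let $H$ be its kernel. Each element of $H$ is killed on the right by a nonzero polynomial in $b$. Since $H$ is finitely generated as a left ideal, $Hf(b)=0$ for a single $f\neq0$. As $C'$ is prime and $f(b)\ne0$ in $C'$, we get $H=0$. $\square$

**5.4. Central extensions.** The next lemma will identify $A$ with its trace ring.

**Lemma 5.4.1.** *Let $s\in A$ be a central non-zero-divisor. Let $A'$ be a subring of $A[s^{-1}]$ with $A\subset A'\subset s^{-1}A$, generated as an $A$-module by central elements. Then $A'=A$.*

*Proof.* By Proposition 5.3.1(i), the module $s^{-1}A/A\cong A/sA$ is noetherian and has no nonzero finite dimensional submodule. So $A'=A+\sum_{i=1}^nAc_i$ with $c_i$ central. The conductor $J=\{a\in A\mid aA'\subset A\}$ is an ideal satisfying $JA'=J$. It is the kernel of the map of right modules
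$$A\to(s^{-1}A/A)^n,\qquad a\mapsto(c_ia)_i.$$

Define $Y\subset s^{-1}A$ by $Y/A'=\tau(s^{-1}A/A')$, taken for the left module structure. This quotient is a finite dimensional bimodule, so $Y\mathfrak m\subset A'$ for an ideal $\mathfrak m\subset A$ of finite codimension. Also $\tau(s^{-1}A/Y)=0$, so $Y$ is a flat left module by (5.1.2).

Tensoring the displayed map with $Y$, we find that $JY$ is the kernel of
$$Y\to(s^{-1}Y/Y)^n,\qquad y\mapsto(c_iy)_i.$$
Since $c_i\in Y$, we have $1\in JY$. Hence $\mathfrak m\subset JY\mathfrak m\subset JA'=J$. So $A'/A$ is a finitely generated module over the finite dimensional algebra $A/J$. It is therefore a finite dimensional submodule of $s^{-1}A/A$, and vanishes. $\square$

**5.5. Proof of Theorem 3.1.1.** We use the following classical results.

1. A left and right noetherian hereditary ring is a finite product of artinian rings and prime rings (Chatters; [MR, 5.4.6]).
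2. Simple modules over a finitely generated PI algebra over a field are finite dimensional [MR, §13.10].
3. A finitely generated prime PI algebra $A$ is contained in its trace ring $A'$. This ring is generated over $A$ by central elements of the quotient ring of $A$, and is finite over a finitely generated central subalgebra. The rings $A$ and $A'$ share a nonzero ideal, and every nonzero ideal of $A$ contains a nonzero central element [MR, §§13.6, 13.9].

Case (a) excludes the other two, because $\tau A=0$ for a 2-Calabi–Yau algebra. By Proposition 4.2.1, it remains to prove (b) when $A$ is 2-Calabi–Yau and $Z\neq k$.

By Proposition 5.2.1, $Z$ is a domain and $A$ is torsion-free over $Z$. Choose $z\in Z\setminus k$; it is transcendental over $k$. Let $K=k(\zeta)$ be a rational function field. Then $z-\zeta$ is a central non-zero-divisor in $A\otimes K$, and
$$C:=(A\otimes K)/(z-\zeta)\cong A\otimes_{k[z]}k(z)$$
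is a central localization of $A$ containing $A$. Apply Proposition 5.3.1 over $K$ and over its algebraic closure. We find that $C$ is noetherian and PI, and has no nonzero left ideal of finite dimension over $K$.

Every nonzero polynomial in $z$ acts invertibly on a $C$-module $N$. Hence $\tau N=0$ when $N$ is regarded as an $A$-module. By (5.1.2), $N$ has flat dimension at most one over $A$, and therefore over $C$. Being noetherian, $C$ is hereditary.

The center of $C$ is a localization of $Z$, so $C$ is indecomposable. By fact 2, $C$ has no minimal left ideal, so it is not artinian. By fact 1, $C$ is prime. Hence $A$ is prime and PI.

Fact 3 now gives $sA'\subset A$ for some nonzero $s\in Z$. By Lemma 5.4.1, $A=A'$. Thus $Z$ is finitely generated and $A$ is a finite $Z$-module. If $c\in\operatorname{Frac}Z$ is integral over $Z$, the same lemma applied to $A[c]$ gives $c\in Z$. So $Z$ is normal.

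Finally, $Z(C)$ is a finitely generated $K$-domain of dimension $\dim Z-1$, and $C$ is a finite faithful $Z(C)$-module. Since $\dim_KC=\infty$, we have $\dim Z(C)\geq1$. For every nonzero $b\in Z(C)$, Proposition 5.3.1(ii) gives $\dim_KC/Cb<\infty$, so the zero locus of $b$ is finite. Hence $\dim Z(C)=1$ and $\dim Z=2$. $\square$

## 6. Hochschild cohomology

**6.1. Proof of Theorem 3.2.1.** Part (i) follows from Theorem 3.1.1 and duality.

For (iii), we use the standard identities [GDT]
$$\mathcal L_\theta=d\,i_\theta+i_\theta d,\qquad[\mathcal L_\theta,i_u]=i_{[\theta,u]},\qquad i_{\theta\cup\xi}=i_\theta i_\xi,$$
where $\mathcal L_\theta$ is the natural action of a derivation on Hochschild homology. The last identity fixes our sign convention. As $HH_3(A)=0$, we have $d\varpi=0$, so $\mathcal L_\theta\varpi=(\operatorname{div}\theta)\varpi$. Therefore
$$i_\theta i_{\theta_p}\varpi=i_\theta dp=\theta(p),\qquad i_{[\theta,u]}\varpi=\mathcal L_\theta i_u\varpi-(\operatorname{div}\theta)\,i_u\varpi.$$
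These give the first two formulas. Taking $u=\xi$ in the second equation and expanding $\mathcal L_\theta$ gives the third:
$$i_{[\theta,\xi]}\varpi=d\,i_\theta i_\xi\varpi+(\operatorname{div}\xi)\,i_\theta\varpi-(\operatorname{div}\theta)\,i_\xi\varpi.$$

We turn to (ii). Since $d^2=0$, each $\theta_p$ lies in $\operatorname{Sp}(A)$. By (iii), $\{p,q\}=\theta_p\cup\theta_q$ and $[\theta_p,\theta_q]=\theta_{\{p,q\}}$. So the bracket is skew-symmetric and satisfies the Jacobi identity.

In characteristic two, we understand "Lie algebra" to mean these two identities, and do not assert that $\{p,p\}=0$.

Part (iii) also shows that $\operatorname{Sp}(A)$ is a Lie ideal, and that the bracket of two of its elements has the form $\theta_p$.

As $HH_n(A)=0$ for $n>2$, the periodicity map $\mathsf S:HC_{n+2}\to HC_n$ is bijective for $n\geq2$. Thus $HP_0=HC_2$ and $HP_1=HC_3$, and Connes' exact sequence [Lo, §2.2] reads

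$$0\to HP_1\to HC_1\to k\varpi\to HP_0\xrightarrow{\ \mathsf S\ }L\xrightarrow{\ d\ }HH_1\to HC_1\to0. \tag{6.1.1}$$

The composite $HH_1\to HC_1\to k\varpi$ is $d$. So contraction with $\varpi$ identifies $\operatorname{Sp}(A)$ with the preimage of $HP_1$ in $HH_1$. This gives the exact sequence of (ii). Sequence (6.1.1) also shows that $\operatorname{div}$ is nonzero exactly when $[\varpi]=0$.

For (iv), recall that the duality induced by an isomorphism $P^\vee[2]\cong P$ is, up to sign, contraction with a class in $HH_2(A)$; see [La], [TV]. So we may choose $\varpi$ such that $\theta\mapsto i_\theta\varpi$ is induced by the map $\varphi$ of Proposition 2.3.2. The Hamiltonian derivation of [CEG] is defined by $i_\theta\omega=dp$, that is, by $\varphi(\theta)=dp$. Its class is therefore $\theta_p$, and the brackets agree. $\square$

## 7. Noncommutative cotangent bundles

We keep the setting of Sect. 3.3, and put $T=T^*B$.

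**7.1. Proof of Theorem 3.3.1(i).** The element $\Delta$ generates the bimodule of inner double derivations, so
$$\Pi^0=T_B\,H^1(B,B\otimes B);$$
see [CB] and [CEG, §5.1]. In particular, the Morita class of $\Pi^0$ depends only on that of $B$. Central idempotents of a nonnegatively graded algebra have degree zero, so $\Pi^0$ is indecomposable. Thus Theorem 3.1.1 applies.

Suppose that $B$ is exceptional. In the Dynkin case $\Pi^0$ is finite dimensional. In the extended Dynkin case its center is larger than $k$ [CH]. In general, the left and right actions of $Z(B)$ on $H^1(B,B\otimes B)$ agree, so $Z(B)\subset Z(\Pi^0)$. Hence the center is also larger than $k$ when $B$ is an order over a curve. In all these cases (c) fails, and $\Pi^0$ is finite over its center.

Conversely, suppose that $\Pi^0$ is finite over its center $Z$. Being smooth, $B$ is hereditary. If $\dim B<\infty$, then $B$ is Morita equivalent to $kQ$ for a connected quiver $Q$. This quiver is Dynkin or extended Dynkin, since otherwise $\Pi^0$ would be infinite dimensional with center $k$ [CEG, Proposition 8.2.2].

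If $\dim B=\infty$, we are in case (b). The algebra $Z$ is graded, and $B=\Pi^0_0$ is finite over the finitely generated algebra $Z_0$. So $B$ is noetherian and not artinian. By fact 1 of Sect. 5.5, it is prime. A prime hereditary PI ring is an order over its center, which is a Dedekind domain (Robson–Small; [MR, §13.9]). Here the center is finitely generated and infinite dimensional, so it is the coordinate ring of a smooth affine curve. $\square$

**7.2. The associated graded algebra.** From now on $B$ is not exceptional, so $\Pi^0$ is 2-Calabi–Yau with center $k$. For quivers, the next lemma is in [CK].

**Lemma 7.2.1.** *The natural surjection $\Pi^0\to\operatorname{gr}\Pi^\lambda$ is an isomorphism.*

*Proof.* Put $J_\lambda=T(\Delta-\lambda)T$, and define $\mu_\lambda:T\otimes_RT\to J_\lambda$ by $x\otimes y\mapsto x(\Delta-\lambda)y$. Its kernel contains the elements
$$\sigma_\lambda(x,y,z)=x(\Delta-\lambda)y\otimes z-x\otimes y(\Delta-\lambda)z.$$

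We claim that the elements $\sigma_0(x,y,z)$ span $\ker\mu_0$. Let $Y$ be the quotient of $T\otimes_RT$ by their span, and put $N=\ker(Y\to J_0)$. We have $Y/J_0Y=\Pi^0\otimes_R\Pi^0$. This space maps injectively to $J_0/J_0^2$, because the first map of Proposition 2.3.2 factors through $J_0/J_0^2$ and is injective by Proposition 4.2.1.

Since $T$ is hereditary, the surjection $Y\to J_0$ splits as a map of left modules. Hence $N=J_0N$. As $N$ is nonnegatively graded and $J_0$ lies in positive degrees, $N=0$. This proves the claim.

Now let $0\neq f\in J_\lambda$. Write $f=\mu_\lambda(s)$ with the top degree $n$ of $s$ as small as possible. If $\mu_0(s_n)=0$, then $s_n$ is a sum of homogeneous elements $\sigma_0(x,y,z)$. Subtracting the corresponding elements $\sigma_\lambda(x,y,z)$ from $s$ would lower $n$. So $\mu_0(s_n)\neq0$, and this element of $J_0$ is the leading term of $f$. $\square$

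It follows that $\Pi^\lambda$ is infinite dimensional. Its center is $k$, since the leading term of a central element is central in $\Pi^0$. Hence $\Pi^\lambda$ falls under case (c) of Theorem 3.1.1.

**7.3. Cyclic homology.** In the resolution of Proposition 2.3.2 for $\Pi^0$, the generator of $P_2$ has degree $\deg\Delta=1$. The space $HH_2(\Pi^0)$ is spanned by the corresponding cycle $1\in(\Pi^0)^R$. Thus $\varpi$ has degree one, and $\operatorname{div}\mathsf E=1$.

We follow Block's argument [Bl]. Filter the cyclic complex of $\Pi^\lambda$ by subcomplexes $F_0\subset F_1\subset\cdots$, using the filtration of the algebra. By Lemma 7.2.1, $F_0$ is the cyclic complex of $B$, and $F_m/F_{m-1}$ computes the degree $m$ part $HC_\bullet(\Pi^0)_m$.

For $m>0$, the operator $\mathsf S$ vanishes on this part, by Goodwillie's theorem in characteristic zero [Lo, §4.1]. So $HC_n(\Pi^0)_m$ embeds in $HH_{n+1}(\Pi^0)_m$. We obtain

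$$HC_n(\Pi^0)_m=0\ \ (n\geq2,\ m\geq1),\qquad HC_1(\Pi^0)_m=0\ \ (m\geq2),\qquad \dim HC_1(\Pi^0)_1\leq1. \tag{7.3.1}$$

The long exact sequences of the pairs $F_{m-1}\subset F_m$ now show that $HC_n(B)\to HC_n(\Pi^\lambda)$ is bijective for $n\geq2$. Since $HH_n(B)=0$ for $n\geq2$, Connes' sequence identifies $HC_2(B)$ with $H^0(B)$, and $HC_3(B)\cong HC_1(B)$ with $H^1(B)$. Thus

$$HP_0(\Pi^\lambda)\cong H^0(B),\qquad HP_1(\Pi^\lambda)\cong H^1(B). \tag{7.3.2}$$

By naturality, $\mathsf S:HP_0(\Pi^\lambda)\to L^\lambda$ becomes the composite $H^0(B)\subset B_\natural\to L^\lambda$.

**7.4. Proof of Theorem 3.3.1(ii)–(iv).** We first identify $[\varpi]$. The element $\Delta\in T$ is the contraction of the Liouville form with the distinguished double derivation of $T$. Hence it lies in $[T,T]$; see [CEG, Proposition 5.2.4(ii) and Lemma 3.1.1(ii)]. So $\bar\lambda$ maps to zero in $L^\lambda$, and (6.1.1) gives $\bar\lambda\in k[\varpi]$. If $\bar\lambda\neq0$, we conclude that $k[\varpi]=k\bar\lambda\neq0$.

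If $\bar\lambda=0$, write $\lambda=\sum[x,y]^\circ$ with $x,y\in B$. The map $\Theta\mapsto\sum\Theta''(y)\,x\,\Theta'(y)$ is a bimodule homomorphism $\operatorname{Der}_R(B,B\otimes B)\to B$ sending $\Delta$ to $\lambda$. Hence
$$\Theta\mapsto\Theta+\sum\Theta''(y)\,x\,\Theta'(y)$$
extends to a filtered automorphism of $T$ that fixes $B$ and sends $\Delta-\lambda$ to $\Delta$. So $\Pi^\lambda\cong\Pi^0$. Since $\operatorname{div}\mathsf E=1$, we have $[\varpi]=0$.

In both cases $k[\varpi]=k\bar\lambda$. Theorem 3.2.1 and (7.3.2) now give the exact sequence in (ii) and the formulas for $HH^1$ in (iii).

By naturality of (6.1.1), the map $HH_1(B)\to HP_1(\Pi^\lambda)$ is onto. So the classes $\theta_\alpha$ and $\theta_p$ span $\operatorname{Sp}(\Pi^\lambda)$. For $\lambda=0$, the degree zero part of $HH_1(\Pi^0)$ is $HH_1(B)$, and $d$ is injective on $L^0_{>0}$. This gives the decomposition in (iii).

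Next, consider the exact sequences
$$HC_1(\Pi^0)_m\to H_0(F_{m-1})\to H_0(F_m)\to L^0_m\to0.$$
By (7.3.1), they give $\operatorname{gr}_mL^\lambda=L^0_m$ for $m>0$, and show that the kernel of $B_\natural\to L^\lambda$ has dimension at most one. If $\bar\lambda\neq0$, this kernel is $k\bar\lambda$. If $\bar\lambda=0$, it is zero, because $\Pi^\lambda\cong\Pi^0$ over $B$. Thus $\operatorname{gr}L^\lambda\cong L^0/k\bar\lambda$.

Finally, [CEG, Lemma 5.4.2] says that $\Theta\mapsto\imath_\Theta\omega$ identifies the double derivations of $T$ vanishing on $B$ with the direct summand $T\otimes_B\Omega^1_RB\otimes_BT$ of $\Omega^1_RT$. Tensor with $\Pi^\lambda$ over $T^e$. Then $\varphi$ identifies the derivations $T\to\Pi^\lambda$ vanishing on $B$ with $\Pi^\lambda\otimes_{B^e}\Omega^1_RB$. So each $\theta_\alpha$ has a representative vanishing on $B$, as does $\mathsf E$. Therefore
$$\theta_\alpha\cup\theta_\beta=i_{\theta_\alpha}\beta=0,\qquad\mathsf E\cup\theta_\alpha=i_{\mathsf E}\alpha=0.\qquad\square$$
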